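\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{ex}{Example}
\newcommand{\cH}{\mathcal H}

\begin{document}
\title[Walls and majorities]{Cubulating wall spaces by majority rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a group acting properly on a wall space acts
properly on a CAT(0) cube complex, whose dimension is the largest number of
pairwise crossing walls. The complex is defined by a single formula. Its
curvature and its dimension are deduced from Reshetnyak's gluing theorem and
the fact that two majorities among three points have a member in common.
\end{abstract}
\maketitle

\section*{Introduction}

A \emph{wall space}, in the sense of Haglund and Paulin \cite{HP}, is a set
with a family of bipartitions, only finitely many of which separate any two
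given points. Building on Sageev's work \cite{S}, Chatterji and Niblo
\cite{CN} and Nica \cite{Nica} proved that a proper action on a wall space
gives a proper action on a CAT(0) cube complex. The dimension of this
\emph{dual complex} is the supremum of the sizes of families of pairwise
crossing walls. This cubulation theorem is Theorem~\ref{main} below.

The proof in \cite{CN} builds a graph, joins the relevant vertices by paths,
fills in cubes, checks that links are flag, and contracts loops. It then
applies Gromov's criterion, which rests on the Cartan--Hadamard theorem and on
the geometry of spherical complexes (see \cite{BH}, and \cite{L} for infinite
dimension). The proof in \cite{Nica} shows instead that the graph is median,
and then uses the theorem that median graphs are the $1$-skeleta of CAT(0)
cube complexes \cite{Che,R}. This note addresses the following question:
\begin{center}
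\emph{Can one see that the dual complex is CAT(0)\\
without first studying its graph?}
\end{center}
One can. The complex is the part of a large cube where certain products of two
coordinates vanish. Each such equation splits it into two smaller pieces of the
same kind, and the coordinatewise median shows that the pieces are glued along
a non-empty convex set. The only result we quote for Theorem~\ref{main} is
Reshetnyak's gluing theorem, and infinite dimension needs no separate
treatment. As in \cite{CN}, a result of Chatterji and Ruane \cite{CR} then
gives an application to amenable subgroups.

\begin{thm}\label{amenable}
Suppose that $G$ acts properly on a wall space, and that the stabilisers of
points of the dual complex have bounded order. If $G$ has an amenable subgroup
of super-polynomial growth, then there is no bound on the number of pairwise
crossing walls.
\end{thm}

Example~\ref{free} explains why the stabilisers have to be taken in the dual
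complex.

\medskip

The idea of gluing has earlier sources. Isbell \cite{I} showed that finite
median graphs are iterated amalgams of cubes, and such amalgams are used to
prove CAT(0) inequalities in \cite{B+} and \cite[Section 8.6]{CCHO}. The
closest argument we know is that of Genevois \cite[Theorem 2.120]{G}, who
applies Reshetnyak's theorem to quasi-median complexes by induction on the
number of hyperplanes. Together with \cite{Nica}, it already gives a cubulation
that avoids links. That route requires proving that the graph is median,
developing its hyperplanes and gated subgraphs, and showing that gated
subgraphs span metrically convex subcomplexes. The contribution of this note is
to remove these steps, by running the induction on the defining equations. Our
coordinates are those of the Hilbert cube embedding of \cite{NR}, and a rooted
form of the equations is the ``standard embedding'' of \cite{AOS}. The majority
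description of medians and the Helly argument in Lemma~\ref{dimension} are
standard (see \cite{R}). So is the use of retractions that shorten paths (see
for instance \cite{H}).

\section{Basic definitions}

A \emph{wall space} is a set $Y$ with a non-empty family $\cH$ of non-empty
subsets, the \emph{half-spaces}. The family is closed under
$h\mapsto h^c=Y\setminus h$, and for all $p,q\in Y$ only finitely many
half-spaces contain $p$ but not $q$. A \emph{wall} is a pair $\{h,h^c\}$, whose
members are its \emph{sides}. We write $W$ for the set of walls and $d_W(p,q)$
for the number of walls having $p$ and $q$ on different sides. Two walls
\emph{cross} if each side of one meets each side of the other, and
$I(W)\in{\bf N}\cup\{\infty\}$ is the supremum of the sizes of finite families
of pairwise crossing walls.

We call two half-spaces $h,k$ \emph{apart} if
$$h\cap k=\emptyset\quad\hbox{and}\quad h\cup k\neq Y.$$
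Thus two distinct walls cross unless a side of one is apart from a side of the
other.

An action on the wall space is an action on $Y$ that permutes $\cH$. An
isometric action of $G$ on a pseudo-metric space is \emph{proper} if, for every
point $p$ and every $R$, only finitely many $g\in G$ move $p$ by at most $R$.
By the triangle inequality it is enough to check this for one point. On $Y$ we
use the pseudo-metric $d_W$.

In a \emph{cube complex}, made of Euclidean unit cubes glued along faces, the
distance between two points is the infimum of the lengths of the paths joining
them that consist of finitely many straight segments, each inside one cube. A
metric space is \emph{CAT(0)} if it is geodesic and any two points of a
geodesic triangle are at most as far apart as the corresponding points of the
Euclidean triangle with the same side lengths. As in \cite{BH}, completeness is
not required. Geodesics in a CAT(0) space are unique.

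\begin{thm}[Reshetnyak, see {\cite[Theorem II.11.1]{BH}}]\label{glue}
Let $(Z,d)$ be a metric space, $Z=A\cup B$ and $C=A\cap B$. Suppose that $A$,
$B$ and $C$ are CAT(0) for the restrictions of $d$, that $C$ is non-empty and
complete, and that
\begin{equation}\label{through}
d(a,b)=\inf_{c\in C}\big(d(a,c)+d(c,b)\big)
\qquad\hbox{for all }a\in A,\ b\in B.
\end{equation}
Then $Z$ is CAT(0).
\end{thm}

The statement in \cite{BH} asks for $C$ to be convex in $A$ and in $B$. This
holds here because $C$ is geodesic and geodesics in $A$ and in $B$ are unique.
The theorem is elementary and has nothing to do with cubes. For compact $C$,
the only case we use, it is proved by cutting a triangle into at most three
triangles, each in $A$ or in $B$, and applying Alexandrov's lemma from plane
geometry.

\section{The construction}

\begin{thm}\label{main}
For every wall space $Y$ there is a CAT(0) cube complex $X$ of dimension
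$I(W)$, finite or infinite, with the following property. Any action of a group
$G$ on the wall space induces an action on $X$ by cellular isometries, and if
the first action is proper then so is the second.
\end{thm}

We define $X$, prove that it is CAT(0), compute its dimension, and end with the
action.

For $p\in Y$, let $\sigma_p:\cH\to\{0,1\}$ take the value $1$ exactly on the
half-spaces containing $p$. Let $K$ be the set of functions $x:\cH\to[0,1]$
that satisfy $x(h)+x(h^c)=1$ for all $h$ and agree with $\sigma_p$ outside a
finite set. This does not depend on $p$. There is one coordinate for each wall,
and we put
$$\|x-y\|^2=\sum_{\{h,h^c\}\in W}\big(x(h)-y(h)\big)^2.$$
A \emph{cube} of $K$ is obtained from a $\{0,1\}$-valued point of $K$ by
letting finitely many coordinates range over $[0,1]$. Every finite subset of
$K$ lies in a cube. Define
$$X=\{x\in K \mid x(h)\,x(k)=0\hbox{ whenever $h$ and $k$ are apart}\}.$$
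This set contains every $\sigma_p$. If $x\in X$, then the smallest cube
containing $x$ lies in $X$, since its points vanish wherever $x$ does. Hence
$X$ is a cube complex.

By a \emph{path} we mean a finite concatenation of straight segments. A segment
in $X$ lies in a cube of $X$, namely the smallest one containing its midpoint.
So the distance $d(x,y)$ of the cube complex is the infimum of the Euclidean
lengths of paths in $X$ from $x$ to $y$. Until Lemma~\ref{cat} we allow it to
be infinite. Clearly $d(x,y)\geq\|x-y\|$, with equality if $x$ and $y$ lie in a
common cube of $X$.

For $a,b,c\in K$, let $\mu(a,b,c)(h)$ be the middle one of the numbers
$a(h),b(h),c(h)$. Then $\mu(a,b,c)$ is a point of $K$, and it lies in every
cube containing $a$ and $b$. It obeys the \emph{majority rule}:
\begin{center}
$\mu(a,b,c)$ is positive at $h$ if and only if at least two of $a,b,c$ are.
\end{center}

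\begin{lemma}\label{median}
If $a,b,c\in X$, then $\mu(a,b,c)\in X$. If moreover $a$ and $b$ lie in a cube
$Q$ of $K$, then any path in $X$ from $a$ to $b$ can be replaced by one in
$X\cap Q$ that is no longer.
\end{lemma}

\begin{proof}
Suppose that $\mu(a,b,c)$ is positive at $h$ and at $k$. Two majorities among
$a,b,c$ share a member. That member is positive at both $h$ and $k$, so $h$ and
$k$ are not apart. This proves the first claim.

It follows that $x\mapsto\mu(a,b,x)$ sends $X$ into $X\cap Q$, and it fixes $a$
and $b$. In each coordinate it is the nearest point projection onto the
interval between $a(h)$ and $b(h)$, which is piecewise affine and
$1$-Lipschitz. It therefore sends paths to paths without increasing length.
\end{proof}

\begin{lemma}\label{cat}
For every cube $Q$ of $K$, the set $Z=X\cap Q$ is empty or is a CAT(0) metric
space for the restriction of $d$. Consequently $X$ is CAT(0).
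\end{lemma}

\begin{proof}
We use induction on $\dim Q$. If $Q\subseteq X$, then $Z$ is a Euclidean cube.
Otherwise some point of $Q$ is positive at two half-spaces $h,k$ that are
apart. Put
$$A=\{x\in Z\mid x(h)=0\},\qquad B=\{x\in Z\mid x(k)=0\},\qquad C=A\cap B.$$
Then $Z=A\cup B$ by the definition of $X$. Each of $A,B,C$ is empty or is the
intersection of $X$ with a proper face of $Q$, so the induction hypothesis
applies to all three. We are done if $A$ or $B$ is empty, so assume that
neither is.

Take any $a\in A$ and $b\in B$, and a point $q\notin h\cup k$. Both $a$ and
$\sigma_q$ vanish at $h$, and both $b$ and $\sigma_q$ vanish at $k$. By
Lemma~\ref{median} and the majority rule,
$$\mu(a,b,\sigma_q)\in C.$$
So $C$ is non-empty, and $d$ is finite on $Z$. Being a finite union of
Euclidean cubes, $C$ is compact. By Lemma~\ref{median}, the distance $d(a,b)$
can be computed using paths in $Z$. Every such path meets $C$, because $A$ and
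$B$ are closed subsets of $Q$ that cover $Z$. This gives \eqref{through}, and
$Z$ is CAT(0) by Theorem~\ref{glue}.

Every finite subset of $X$ thus lies in a CAT(0) subspace $X\cap Q$. In
particular $X$ is geodesic. Given a geodesic triangle in $X$ and two points on
it, choose $Q$ containing these points and the three vertices. A point $w$ of
$X\cap Q$ with $d(a,w)+d(w,b)=d(a,b)$ lies on the geodesic of $X\cap Q$ from
$a$ to $b$, so the CAT(0) inequality in $X\cap Q$ is the one required.
\end{proof}

\begin{lemma}\label{dimension}
The dimension of $X$ is $I(W)$.
\end{lemma}

\begin{proof}
The centre of an $n$-cube of $X$ is positive on both sides of $n$ walls. No two
of these sides are apart, so the walls pairwise cross.

Conversely, let $S$ be the set of sides of $n$ pairwise crossing walls. We show
by induction on $|T|$ that for each $T\subseteq S$ some point of $X$ is
positive on all of $T$. Suppose that $|T|\leq2$. If the members of $T$ have a
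common point $p$, take $\sigma_p$. If not, then $T=\{h,h^c\}$; choose $p\in h$
and $q\in h^c$, and take a point with $x(h)=1/2$ on a path from $\sigma_p$ to
$\sigma_q$, which exists by Lemma~\ref{cat}. Suppose that $|T|\geq3$. Pick
distinct $h_1,h_2,h_3\in T$ and points $a_i\in X$ positive on
$T\setminus\{h_i\}$. By the majority rule, $\mu(a_1,a_2,a_3)$ is positive on
$T$.

For $T=S$ we obtain a point of $X$ with $n$ coordinates strictly between $0$
and $1$. The smallest cube containing it has dimension at least $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{cat} and~\ref{dimension}, only the action remains. Put
$(gx)(h)=x(g^{-1}h)$. Then $g\sigma_p=\sigma_{gp}$, so $G$ preserves $K$, and
it permutes the cubes isometrically. It also preserves the relation of being
apart, so it acts on $X$ by cellular isometries. Finally,
$$d(g\sigma_p,\sigma_p)\geq\|\sigma_{gp}-\sigma_p\|=\sqrt{d_W(gp,p)},$$
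so the action on $X$ is proper if the action on $Y$ is.
\end{proof}

\begin{rem}
The complex $X$ is the one built in \cite{CN}, although the proof above does
not need this. A vertex of $X$ is a choice of one side of each wall, any two
chosen sides meeting, that differs from $\sigma_p$ on finitely many walls. A
cube of $K$ lies in $X$ as soon as its vertices do. It remains to see that the
$1$-skeleton is connected. In fact, vertices $a,b$ that differ on $n$ walls are
joined by $n$ edges. This is clear if the smallest cube $Q$ containing them
lies in $X$. Otherwise take $h,k,q$ as in Lemma~\ref{cat}. One of $a,b$ is
positive at $h$ and the other at $k$, while the vertex $\mu(a,b,\sigma_q)$ of
$X\cap Q$ vanishes at both. It thus lies strictly between $a$ and $b$, and
induction on $n$ applies. In particular the edge distance from $\sigma_p$ to
$\sigma_q$ is $d_W(p,q)$ for all $p,q\in Y$, and a proper action on $Y$ is also
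proper for the edge metric of $X$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{amenable}]
By \cite[Corollary 0.5]{CR}, a group that acts properly on a finite dimensional
CAT(0) cube complex, with stabilisers of bounded order, has no amenable
subgroup of super-polynomial growth. So $X$ has infinite dimension, and
$I(W)=\infty$ by Theorem~\ref{main}.
\end{proof}

\section{Examples}

\begin{ex}
It matters that each equation of $X$ involves only two coordinates. The
equation $x_1x_2x_3=0$ cuts out of $[0,1]^3$ three squares around a corner,
which do not form a CAT(0) space. Here Lemma~\ref{median} fails, since the
median of $(1,1,0)$, $(1,0,1)$ and $(0,1,1)$ is $(1,1,1)$.
\end{ex}

\begin{ex}[Compare {\cite[Example 2]{CN}}]
Let $Y$ be the set of tiles in the tiling of the plane by equilateral
triangles, with walls given by its three families of parallel lines. Walls from
different families cross, so the equations of $X$ fall into three independent
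systems. In one family, write the half-spaces as $h_n$ and $h_n^c$, where
$n\in{\bf Z}$ and $h_n\supset h_{n+1}$. The equations say that $x(h_n)>0$
forces $x(h_m)=1$ for all $m<n$. Their solutions in $K$ are given by
$$x(h_n)=\min\{1,\max\{0,t-n\}\},\qquad t\in{\bf R}.$$
Hence $X$ is ${\bf R}^3$ with its usual cubing.
\end{ex}

\begin{ex}\label{free}
In Theorem~\ref{amenable} it would not be enough to bound the stabilisers of
points of $Y$, so the hypothesis of \cite[Theorem 1]{CN} should be read in the
dual complex. Indeed, replace $Y$ by $G\times Y$, with the diagonal action and
the half-spaces $G\times h$. This makes the action free, and changes neither
its properness nor $I(W)$. Now apply this to the example of Mozes recalled in
\cite{CN}: the group $PGL_2({\bf F}_p[t,t^{-1}])$ has an amenable subgroup of
super-polynomial growth, and acts properly on a wall space with $I(W)\leq2$.
\end{ex}

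\end{document}
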